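\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Simpler Proof of the Approximation Guarantees for\\ Action-Reward Query-Commit Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In action-reward query-commit matching, a policy queries the edges of a graph one at a time. Each query uses an action that sets its success probability and its reward. Successful edges must be matched, and each vertex tolerates a limited number of queries. On bipartite graphs, Derakhshan, Ghasemi and MacRury obtained approximation ratios arbitrarily close to $1-1/\ee$ for one-sided patience and $\frac1{27}(19-67/\ee^3)\approx0.58$ for two-sided patience.

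We give a short proof of their theorem. We keep their configuration linear program and replace the two hard steps. To round the program, we use a contention resolution scheme in which each edge is ignored until a prescribed time. One argument analyzes it for all patience values, with no numerical optimization. To solve the program, we use a deterministic divide-and-conquer algorithm in place of a reduction to the Santa Claus problem.
\end{abstract}

\section{Introduction}

A platform that matches workers to jobs, or donors to patients, often learns whether a match is viable only by attempting it. A viable match must then be carried out, and each participant will sit through only a few attempts. Chen et al.~\cite{Chen} and Bansal et al.~\cite{Bansal} modeled this situation as \emph{query-commit matching with patience constraints}.

Derakhshan, Ghasemi and MacRury~\cite{DGM} extended the model by attaching an \emph{action}, such as a price, to each query. Their model contains the sequential pricing problem of Pollner et al.~\cite{Pollner}, for which the earlier ratios were $0.426$ (one-sided patience) and $0.395$ (two-sided patience). Writing $\OPT(G)$ for the expected reward of the best policy, and $\ell_u$ for the patience of $u$, their main result is as follows.

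\begin{theorem}[Main Theorem]\label{thm:main}
Let $G=(U,V,E)$ be a bipartite instance with action set $\cA$. Put $\beta=1-1/\ee$ if every $u\in U$ has $\ell_u\in\{1,\infty\}$, and $\beta=\frac1{27}(19-67/\ee^3)$ otherwise. For every $\eps\in(0,1)$, a policy with expected reward at least $(1-\eps)\beta\cdot\OPT(G)$ can be computed in time $(2/\eps)^{O(1/\eps)}\cdot\poly(|G|,|\cA|)$.
\end{theorem}

We prove Theorem~\ref{thm:main} without using any lemma of~\cite{DGM}. The two outside tools are the ellipsoid method and an inequality of Hoeffding from 1956, both of which also underlie the original proof. The only numerical work is to evaluate one closed formula at six integers and one bound at a seventh.

\subsection{Technical Overview}

We follow the three stages of~\cite{DGM}: relax the problem to a linear program (LP), round the LP, and solve the LP.

\paragraph{The Configuration LP (Section~\ref{sec:lp}).}
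The LP is that of~\cite{DGM}, which builds on~\cite{BM,BGMS}. Each $v\in V$ chooses a random sequence of queries, and the constraints of each $u\in U$ are imposed in expectation. Conditioning on the outcomes away from $v$ shows directly that this is a relaxation.

\paragraph{Rounding the LP (Section~\ref{sec:round}).}
As in~\cite{DGM}, the vertices of $V$ arrive in random order and suggest queries, and each $u\in U$ must grant every suggestion with probability at least $\beta$. The analysis in~\cite{DGM} reduces to success probabilities in $\{0,1\}$ and applies a splitting argument. It then treats $\ell_u=2$, $3\le\ell_u<120$ and $\ell_u\ge120$ separately, with numerically verified inequalities in each range.

We start instead from the exponential attenuation of Lee and Singla~\cite{LS}, which keeps $u$ unmatched until time $y$ with probability at least $\ee^{-y}$. The remaining question is whether $u$ has patience left. One would like to compare its failed queries with a Poisson variable, as Baveja et al.~\cite{Baveja} do. However, conditioning on $u$ being unmatched makes failures more likely, and their mean becomes too large for the comparison.

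Two observations resolve this. First, deleting at most one randomly chosen edge brings the mean back down, and the number of failures is \emph{still} a sum of independent Bernoulli variables. So the Poisson bound holds for an average of the full system and the systems with one edge deleted. Second, an edge does not compete with itself, so it faces exactly the system in which it is deleted. It therefore has a surplus. We make it give up this surplus by ignoring it at the start of the process, which helps all the other edges by enough to reach the Poisson bound.

\paragraph{Solving the LP (Section~\ref{sec:solve}).}
Separating over the dual amounts to optimizing the queries of a single vertex, which is NP-hard~\cite{ASZ,DGM}. The approximation scheme in~\cite{DGM} guesses the structure of an optimal solution and invokes a modified form of the Santa Claus algorithm of Segev and Singla~\cite{SS}. We keep the idea from~\cite{SS} of grouping queries by their continuation value. We then observe that only the sum and the maximum of the contributions in each group matter. These $O(1/\eps)$ numbers can be tracked by a dynamic program on a balanced binary tree, with only polylogarithmically many rounded values for each number.

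\subsection{Further Related Work}

For a single action, ratios of $1-1/\ee$ were obtained by Borodin and MacRury~\cite{BM} under one-sided patience and by Brubach et al.~\cite{BGMMS} when one side has unit patience. Attenuation under patience constraints was developed in~\cite{BGMMS,Pollner}. Penumatsa and Udwani~\cite{PU} recently studied the single-vertex pricing problem with correlated buyers and random deadlines.

Several of our tools are standard. The link between real-rooted polynomials and Bernoulli sums is surveyed by Pitman~\cite{Pitman}, and our proof of real-rootedness imitates the usual proof of the Gauss--Lucas theorem. Trimming a list of partial solutions goes back to Ibarra and Kim~\cite{IK}; see~\cite{PY} for several objectives. Solving an LP by approximate dual separation is as in Jansen~\cite{Jansen}. To our knowledge, the delayed scheme, its analysis, and the sum-and-maximum dynamic program for this problem are new.

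\subsection{Preliminaries}

Let $\partial(s)$ be the set of edges at a vertex $s$. Each vertex has a patience $\ell_s\in\{1,2,\dots\}\cup\{\infty\}$; vertices of patience $0$ can be deleted. For each edge $e$ and each action $a$ in the finite set $\cA$, we are given a probability $q_e(a)$ and a reward $r_e(a)$. The \emph{outcomes} $Q_e(a)\sim\Ber(q_e(a))$ are independent and initially hidden.

A \emph{policy} adaptively and possibly randomly queries pairs $(e,a)$. It may query $(e,a)$ if $e$ has not been queried before, and each endpoint $s$ of $e$ is unmatched and has had fewer than $\ell_s$ queries. The query reveals $Q_e(a)$. If $Q_e(a)=1$, then $e$ joins the matching and the policy earns $r_e(a)$. Since a query is chosen before its outcome is seen, the expected reward is
\begin{equation}\label{eq:reward}
\sum_{e,a}q_e(a)\,r_e(a)\Pr[(e,a)\text{ is queried}].
\end{equation}
A query with negative reward can be replaced by a private coin toss, so we assume $r_e(a)\ge0$. We put $w_{\max}=\max_{e,a}q_e(a)r_e(a)$ and assume $w_{\max}>0$. Note that $w_{\max}\le\OPT(G)$. The size $|G|$ includes the encoding of the data, and $x^+$ denotes $\max\{x,0\}$.

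\section{The Configuration LP}\label{sec:lp}

A \emph{plan} for $v\in V$ is a sequence $\sigma=((e_1,a_1),\dots,(e_k,a_k))$ with $0\le k\le\ell_v$, whose edges are distinct members of $\partial(v)$. It is executed in order until the first success. It thus reaches its $i$th pair with probability
\[
\rho_\sigma(e_i,a_i)=\prod_{j<i}\bigl(1-q_{e_j}(a_j)\bigr),
\]
and we put $\rho_\sigma(e,a)=0$ for pairs outside $\sigma$. Let $\cC_v$ be the set of plans for $v$. The LP has a variable $z_v(\sigma)\ge0$ for each $v\in V$ and $\sigma\in\cC_v$. For $e\in\partial(v)$ we abbreviate $x_e(a)=\sum_{\sigma\in\cC_v}\rho_\sigma(e,a)z_v(\sigma)$.
\begin{align}
\text{maximize}\quad&\sum_{e,a}q_e(a)\,r_e(a)\,x_e(a)\tag{LP-C}\label{LP}\\
\text{subject to}\quad&\sum_{e\in\partial(u),\,a}q_e(a)\,x_e(a)\le1&&\forall u\in U,\label{eq:match}\\
&\sum_{e\in\partial(u),\,a}x_e(a)\le\ell_u&&\forall u\in U,\label{eq:pat}\\
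&\sum_{\sigma\in\cC_v}z_v(\sigma)\le1&&\forall v\in V.\label{eq:dist}
\end{align}
Constraint~\eqref{eq:pat} is dropped when $\ell_u=\infty$. A plan uses each edge at most once, so $\sum_a x_e(a)\le1$ for every $e$. Let $\LP(G)$ be the optimal value.

\begin{theorem}[Proof in Appendix~\ref{app:lp}]\label{thm:relax}
$\OPT(G)\le\LP(G)$.
\end{theorem}

\section{Rounding a Solution to \ref{LP}}\label{sec:round}

We first describe the problem faced by a single vertex of $U$.

\begin{definition}\label{def:input}
An \emph{input with patience $\ell$} consists of numbers $s_i,b_i\ge0$ for $i=1,\dots,n$ such that
\[
s_i+b_i\le1\ \text{ for all }i,\qquad\sum_i s_i\le1,\qquad\sum_i b_i\le\ell-1.
\]
A \emph{scheme} is a family of functions $\theta_i:[0,1]\to[0,1]$. Element $i$ is \emph{blocking} with probability $s_i$, \emph{ordinary} with probability $b_i$, and \emph{absent} otherwise. Independently of this type, it draws a uniform arrival time $Y_i\in[0,1]$ and then a bit $B_i\sim\Ber(\theta_i(Y_i))$. Different elements are independent.

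An element is \emph{active} if it is not absent and its bit is $1$. Element $i$ is \emph{safe} if fewer than $\ell$ active elements arrive before it, and none of them is blocking.
\end{definition}

Our guarantee is $\beta_\infty=1-1/\ee$ for infinite patience, and for finite $\ell\ge1$ it is
\[
\beta_\ell=\int_0^1\ee^{-y}\Pr\bigl[\Pois((\ell-1)y)<\ell\bigr]\,dy.
\]

\begin{lemma}[Proof in Appendix~\ref{app:const}]\label{lem:const}
We have $\beta_1=1-1/\ee$, and $\beta_\ell\ge\beta_3=\frac1{27}(19-67/\ee^3)>0.58$ for every $\ell$.
\end{lemma}

\begin{theorem}\label{thm:scheme}
Every input with patience $\ell$ has a scheme, given explicitly in~\eqref{eq:scheme}, such that $\Pr[B_i=1\text{ and $i$ is safe}]\ge\beta_\ell$ for all $i$.
\end{theorem}

Now fix a feasible solution $z$ of \ref{LP}. Each $u\in U$ defines an input with patience $\ell_u$ and elements $\partial(u)$, as follows. Let $x_e=\sum_a x_e(a)\le1$. By~\eqref{eq:match}, we can choose numbers $s_e$ with
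\[
\sum_a q_e(a)x_e(a)\le s_e\le x_e\qquad\text{and}\qquad\sum_{e\in\partial(u)}s_e=\min\Bigl\{1,\sum_{e\in\partial(u)}x_e\Bigr\}.
\]
Put $b_e=x_e-s_e$. Then $\sum_{e\in\partial(u)}b_e\le\ell_u-1$ by~\eqref{eq:pat}. Let $(\theta_e)_{e\in\partial(u)}$ be the scheme from Theorem~\ref{thm:scheme}. Our policy is that of~\cite{DGM}, including its simulated queries, run with these schemes.

\begin{algorithm}[H]
\caption{Rounding \ref{LP}}\label{alg}
\begin{algorithmic}[1]
\State Each $v\in V$ independently draws a uniform time $Y_v\in[0,1]$ and a plan $\sigma_v$ according to $z_v$ (the empty plan with any leftover probability).
\State Each edge $e=(u,v)$ draws a bit $B_e\sim\Ber(\theta_e(Y_v))$.
\For{$v\in V$ in increasing order of $Y_v$}
\For{each pair $(e,a)$ of $\sigma_v$ in order, where $e=(u,v)$}\Comment{$(e,a)$ is \emph{suggested}}
\If{$B_e=1$, and $u$ is unmatched and has patience left}
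\State Query $(e,a)$.
\Else
\State Simulate the query by tossing a private $\Ber(q_e(a))$ coin.
\EndIf
\State If the real or simulated query succeeded, go to the next $v$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:round}
Algorithm~\ref{alg} is a valid policy, and its expected reward is at least $\beta$ times the objective value of $z$.
\end{theorem}

\begin{proof}
The constraints on $V$ hold because each vertex follows a plan, and those on $U$ are checked explicitly. Each edge is suggested at most once, so for the analysis we may let the private coin for $(e,a)$ be the otherwise unused outcome $Q_e(a)$. The suggestions of $v$ and their results then depend only on $\sigma_v$ and the outcomes on $\partial(v)$. Hence they are independent across $v$ and independent of all times and bits. The pair $(e,a)$ is suggested with probability $x_e(a)$.

Fix $u$. Call $e\in\partial(u)$ absent if it is not suggested, and blocking if it is suggested and succeeds. Using an extra independent coin, also call a suggested edge that fails blocking with the probability needed to make $\Pr[e\text{ is blocking}]=s_e$. Call the other suggested edges ordinary. This is the experiment of Definition~\ref{def:input}.

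Only active edges are queried, and only an active blocking edge can match $u$. So $(e,a)$ is queried whenever it is suggested, $B_e=1$, and $e$ is safe. The first of these events is independent of the other two. Thus $(e,a)$ is queried with probability at least $\beta_{\ell_u}x_e(a)\ge\beta x_e(a)$, by Theorem~\ref{thm:scheme} and Lemma~\ref{lem:const}. Now apply~\eqref{eq:reward}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:scheme}}

Hoeffding~\cite[Theorem 4]{Hoeffding} proved the following. If $S$ is a sum of $N$ independent Bernoulli variables, and $c$ is an integer with $\mathbb E S\le c\le N$, then $\Pr[S\le c]\ge\Pr[\mathrm{Bin}(N,\mathbb E S/N)\le c]$. Padding the sum with zeros and letting $N\to\infty$ gives
\begin{equation}\label{eq:hoeffding}
\Pr[S<\ell]\ge\Pr[\Pois(\mu)<\ell]\qquad\text{whenever }\mathbb E S\le\mu\le\ell-1.
\end{equation}
We need the fact that this survives the deletion of one random summand.

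\begin{lemma}\label{lem:delete}
Let $K$ be a sum of independent Bernoulli variables with means $f_1,\dots,f_n$, and let $K_j$ be the same sum without its $j$th term. Suppose $\pi_j\ge0$, $\sum_j\pi_j\le1$, and $\sum_j(1-\pi_j)f_j\le\mu\le\ell-1$. Then
\[
\Pr[K<\ell]+\sum_j\pi_j\bigl(\Pr[K_j<\ell]-\Pr[K<\ell]\bigr)\ge\Pr[\Pois(\mu)<\ell].
\]
\end{lemma}

\begin{proof}
Using an independent choice, let $S$ be $K_j$ with probability $\pi_j$, and $K$ with the remaining probability. The left side is $\Pr[S<\ell]$, and $\mathbb E S=\sum_j(1-\pi_j)f_j$. By~\eqref{eq:hoeffding}, it suffices to show that $S$ is distributed as a sum of independent Bernoulli variables. This is clear if $\pi_jf_j=0$ for all $j$. Otherwise, consider the polynomial
\[
\mathbb E[\zeta^S]=\prod_j(1-f_j+f_j\zeta)\cdot\Bigl(1-\sum_j\pi_j+\sum_j\frac{\pi_j}{1-f_j+f_j\zeta}\Bigr).
\]
If $\operatorname{Im}\zeta>0$, then the product is nonzero and the last factor has negative imaginary part. Since the coefficients are real, all roots are therefore real. The coefficients are nonnegative and sum to $1$, so the roots are nonpositive and the polynomial is a product of factors $1-p+p\zeta$ with $p\in[0,1]$.
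\end{proof}

\paragraph{The scheme.}
For $y\in[0,1]$, define
\[
f_j(y)=b_j\int_0^y\ee^{s_j\tau}\,d\tau.
\]
We have $f_j(y)\le y$, since $b_j\ee^{s_j}\le(1-s_j)\ee^{s_j}\le1$. With $K$ and $K_j$ formed from the means $f_1(y),\dots,f_n(y)$, let $P(y)=\Pr[K<\ell]$ and $P_j(y)=\Pr[K_j<\ell]$. Put
\[
F=\int_0^1\ee^{-y}P(y)\,dy,\qquad g_j(y)=\ee^{-y}\bigl(P_j(y)-P(y)\bigr),\qquad t_j=\int_0^1g_j(y)\,dy.
\]
Since $0\le P_j-P\le f_j$, we have $0\le g_j(y)\le y\ee^{-y}\le\frac12$, and so $0\le t_j\le\frac12$. The number $t_j$ is the surplus mentioned in the overview, and we use it as a delay:
\begin{equation}\label{eq:scheme}
\theta_j(y)=\begin{cases}0&\text{if }y<t_j,\\ \ee^{-s_j(y-t_j)}&\text{if }y\ge t_j.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
We first bound what the delays achieve, and then bound $\beta_\ell$ by the same quantity.

Fix $y$ and write $y_j=(y-t_j)^+$. The probability that $j$ is active, blocking, and arrives before $y$ is $s_j\int_0^y\theta_j=1-\ee^{-s_jy_j}$. Given that this does not happen, $j$ is active and arrives before $y$ with probability
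\[
\ee^{s_jy_j}\,b_j\int_0^{y_j}\ee^{-s_j\tau}\,d\tau=f_j(y_j)\le f_j(y).
\]
By independence, given $Y_i=y$, element $i$ is safe with probability at least $P_i(y)\prod_{j\ne i}\ee^{-s_jy_j}$. For $y\ge t_i$, the bit $B_i$ contributes the missing factor $\ee^{-s_iy_i}$. Put $\Lambda(y)=\exp(-\sum_js_jy_j)$. Since $\Lambda P_i\le1$,
\[
\Pr[B_i=1\text{ and $i$ is safe}]\ge\int_{t_i}^1\Lambda P_i\ge\int_0^1\Lambda P_i-t_i.
\]
From $y_j=y-\min\{y,t_j\}$ and $\sum_js_j\le1$ we get $\Lambda(y)\ge\ee^{-y}\bigl(1+\sum_js_j\min\{y,t_j\}\bigr)$. Also $\int_0^1\ee^{-y}P_i=F+t_i$ and $P_i\ge P$. The terms $t_i$ cancel, leaving
\begin{align}
\Pr[B_i=1\text{ and $i$ is safe}]&\ge F+\sum_js_j\int_0^1\ee^{-y}P(y)\min\{y,t_j\}\,dy\notag\\
&\ge F+\sum_js_j\Bigl(Ft_j-\frac{t_j^2}2\Bigr).\label{eq:achieve}
\end{align}
The last step uses $\min\{y,t_j\}=t_j-(t_j-y)^+$ and $\ee^{-y}P(y)\le1$. If $\ell=\infty$, then $F=1-1/\ee$ and all $t_j=0$, so we are done. Assume now that $\ell$ is finite.

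Because $(k+1)!\ge2^k$,
\[
f_j(y)=b_jy\sum_{k\ge0}\frac{(s_jy)^k}{(k+1)!}\le\frac{b_jy}{1-s_jy/2}.
\]
So Lemma~\ref{lem:delete} applies with $\pi_j=s_jy/2$ and $\mu=(\ell-1)y$. Multiply its conclusion by $\ee^{-y}$ and integrate over $y$ to obtain
\begin{equation}\label{eq:need}
\beta_\ell\le F+\frac12\sum_js_j\int_0^1y\,g_j(y)\,dy\le F+\sum_js_j\Bigl(\frac{t_j}2-\frac{t_j^2}2\Bigr).
\end{equation}
For the second inequality, note that $g_j$ takes values in $[0,\frac12]$ and has integral $t_j$. Among such functions, $\int yg$ is largest when $g=\frac12$ on $[1-2t_j,1]$, where it equals $t_j-t_j^2$.

Comparing~\eqref{eq:achieve} with~\eqref{eq:need}, it only remains to check that $F\ge\frac12$. We have $F+t_j=\int_0^1\ee^{-y}P_j\le1-1/\ee$. Hence~\eqref{eq:need} gives $\beta_\ell\le F+\frac12(1-1/\ee-F)$, and Lemma~\ref{lem:const} gives
\[
F\ge2\beta_\ell-(1-1/\ee)>1.16-0.64>\tfrac12.\qedhere
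\]
\end{proof}

\section{Approximately Solving \ref{LP}}\label{sec:solve}

For real weights $w_e(a)$, define the \emph{value} of a plan by $\val_w(\sigma)=\sum_{e,a}w_e(a)\rho_\sigma(e,a)$. The \emph{star graph problem} asks, for a given $v$ and $w$, for a plan in $\cC_v$ of maximum value. The empty plan shows that this maximum is nonnegative. The problem is the separation problem for the dual of \ref{LP}, so the usual ellipsoid argument gives the following.

\begin{proposition}[Proof in Appendix~\ref{app:ellipsoid}]\label{prop:ellipsoid}
Let $\eps\in(0,\frac12)$. Given a $(1-\eps)$-approximation algorithm for the star graph problem, we can find a feasible solution of \ref{LP} with value at least $(1-2\eps)\LP(G)$. The number of calls, the additional running time and the support of the solution are all bounded by $\poly(|G|,|\cA|,1/\eps)$.
\end{proposition}

\subsection{Approximately Solving the Star Graph Problem}

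\begin{theorem}\label{thm:star}
For $\eps\in(0,\frac13)$, the star graph problem has a deterministic $(1-3\eps)$-approximation algorithm with running time $(1/\eps)^{O(1/\eps)}$ times a polynomial in the input size.
\end{theorem}

Let $n=|\partial(v)|$, let $R^*$ be the optimal value, and let $W=\max_{e,a}w_e(a)$. The cases $n\le1$ and $W\le0$ are trivial, so assume neither holds. Then $W\le R^*\le nW$. We run the algorithm below for each $\delta=2^i\eps W$ with $0\le i\le\log_2n$, and keep the best plan found. Each run has $\delta\ge\eps W$, and one of them has
\begin{equation}\label{eq:delta}
\eps R^*/2<\delta\le\eps R^*.
\end{equation}

Placing $(e,a)$ in front of a plan of value $R$ gives a plan of value
\begin{equation}\label{eq:prepend}
w_e(a)+(1-q_e(a))R=R+\bigl(w_e(a)-q_e(a)R\bigr),
\end{equation}
which is nondecreasing in $R$. Let $m=\lfloor2/\eps\rfloor$. For each \emph{level} $k\in\{0,\dots,m\}$, define the \emph{load} $c_{e,k}$ to be $\max_a(w_e(a)-q_e(a)k\delta)^+$, rounded down to a multiple of $\delta/n$. An \emph{assignment} places some of the edges on levels, one level per edge. Its \emph{size} is the number of edges placed. Its \emph{profile} is the vector $(L_k,M_k)_{k=0}^m$, where $L_k$ is the sum and $M_k$ the maximum of the loads on level $k$. Both are $0$ for an empty level.

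\subsubsection{Step 1: Listing Assignments}

\begin{lemma}\label{lem:list}
In time $(1/\eps)^{O(1/\eps)}\poly(n)$, given the loads, we can build a list of assignments with the following property. For every assignment $A$, some listed assignment has size at most that of $A$, and profile coordinatewise at least $1-\eps$ times that of $A$.
\end{lemma}

\begin{proof}
Put the edges at the leaves of a binary tree of depth $D=\lceil\log_2n\rceil$, and let $\eta=\eps/D$. Call two assignments \emph{similar} if, in every coordinate, their profiles are both zero or lie in the same interval $[(1+\eta)^i,(1+\eta)^{i+1})$ with $i\in\mathbb Z$. At a leaf, list all $m+2$ assignments of its edge. At an internal node, form all unions of one assignment from each child's list, and keep one of smallest size from each similarity class.

Taking a union adds the sizes, adds the $L_k$, and takes the maximum of the $M_k$. So, by induction, a node of height $h$ has the stated property for its own edges with factor $(1+\eta)^{-h}$. At the root, this factor is at least $\ee^{-\eps}\ge1-\eps$.

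Every load is at most $W\le\delta/\eps$, so nonzero profile entries lie in $[\delta/n,\,n\delta/\eps]$. Each coordinate thus has $O(\eta^{-1}\log(n^2/\eps))=O((D/\eps)^2)$ classes, and each list has length at most $O(D/\eps)^p$, where $p=4(m+1)$. Finally, $D^p\le p!\,\ee^D=p!\cdot O(n^2)$, which gives the running time.
\end{proof}

\subsubsection{Step 2: Turning an Assignment into a Plan}

Given an assignment of size at most $\ell_v$, we build a plan from back to front. Go through the levels in increasing order, and through the edges of each level in increasing order of load. Place each edge in front of the current plan with the action that maximizes~\eqref{eq:prepend}, and skip the edge if this does not increase the value. Let $R_k$ be the value after level $k$, with $R_{-1}=0$.

\begin{lemma}\label{lem:decode}
For each level $k$, we have $R_k\ge R_{k-1}$ and $R_k\ge\min\{R_{k-1}+L_k,\;k\delta+M_k\}$.
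\end{lemma}

\begin{proof}
The value never decreases, which also settles the case of an empty level. Suppose edge $e$ is processed on level $k$ when the value is $R$, and put $\tilde R=\min\{R,k\delta\}$. By~\eqref{eq:prepend} and its monotonicity, the new value is at least
\[
\tilde R+\max_a\bigl(w_e(a)-q_e(a)\tilde R\bigr)^+\ge\min\{R,k\delta\}+c_{e,k}.
\]
By induction, the value just before the last edge of the level is at least $\min\{R_{k-1}+L_k-M_k,\,k\delta\}$. The last edge has load $M_k$, so one more application finishes the proof.
\end{proof}

The algorithm applies this construction to every listed assignment of size at most $\ell_v$.

\subsubsection{Step 3: Comparing with an Optimal Plan}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Consider the run satisfying~\eqref{eq:delta}, and take a shortest optimal plan. The values of its suffixes strictly increase as the suffix grows, since otherwise a pair could be deleted without loss. Assign each of its edges to level $\lfloor R/\delta\rfloor$, where $R$ is the value of the part of the plan after that edge. This level is at most $m$ by~\eqref{eq:delta}. Call this assignment $A^*$, and its profile $(L_k^*,M_k^*)_k$.

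The edges on levels at most $k$ form a suffix of the plan. Let $n_k$ be its length and $R_k^*$ its value, with $n_{-1}=R^*_{-1}=0$. An edge $e$ on level $k$ is placed in front of a suffix with value in $[k\delta,(k+1)\delta)$. By~\eqref{eq:prepend}, it increases that value by at most $c_{e,k}+\delta/n$. So for each nonempty level $k$,
\begin{equation}\label{eq:opt}
R_k^*\le R_{k-1}^*+L_k^*+(n_k-n_{k-1})\frac\delta n\qquad\text{and}\qquad R_k^*\le(k+1)\delta+M_k^*+\frac\delta n.
\end{equation}

Take the listed assignment that Lemma~\ref{lem:list} provides for $A^*$. It has size at most $\ell_v$. We claim that the plan built from it satisfies
\[
R_k\ge(1-\eps)R_k^*-\delta-n_k\frac\delta n\qquad(-1\le k\le m).
\]
This is clear for $k=-1$. If level $k$ is empty in $A^*$, the induction step follows from $R_k\ge R_{k-1}$. Otherwise $n_k\ge1$, and the induction hypothesis and~\eqref{eq:opt} give
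\begin{align*}
R_{k-1}+L_k&\ge(1-\eps)(R_{k-1}^*+L_k^*)-\delta-n_{k-1}\tfrac\delta n\ge(1-\eps)R_k^*-\delta-n_k\tfrac\delta n,\\
k\delta+M_k&\ge(1-\eps)(k\delta+M_k^*)\ge(1-\eps)R_k^*-\delta-n_k\tfrac\delta n.
\end{align*}
Lemma~\ref{lem:decode} completes the induction. For $k=m$ we get $R_m\ge(1-\eps)R^*-2\delta\ge(1-3\eps)R^*$. The running time follows from Lemma~\ref{lem:list}.
\end{proof}

\section{Putting it all together: Proving Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:star} with parameter $\eps/9$, and then Proposition~\ref{prop:ellipsoid} with parameter $\eps/3$. Within the stated running time, this gives a solution of \ref{LP} with polynomial support and value at least $(1-2\eps/3)\LP(G)$. By Theorems~\ref{thm:round} and~\ref{thm:relax}, Algorithm~\ref{alg} then earns at least $(1-2\eps/3)\beta\cdot\OPT(G)$ in expectation.

It remains to account for finite precision. The probabilities $P(y)$ and $P_j(y)$ are computed by the usual dynamic program for Bernoulli sums. Since $0\le f_j'\le1$, each $g_j$ is $O(|V|)$-Lipschitz, so a Riemann sum gives $t_j$ to within $\xi$ in time $\poly(|G|,1/\xi)$. If the delays, arrival times and coin biases are all accurate to within $\xi$, the run can be coupled to agree with the exact one except with probability $\xi\cdot\poly(|G|)$. By~\eqref{eq:reward}, this costs at most $\xi\cdot\poly(|G|)\cdot|E|\,w_{\max}$. As $w_{\max}\le\OPT(G)$, a suitable $\xi=\eps/\poly(|G|)$ makes the cost at most $(\eps/3)\beta\cdot\OPT(G)$. \qed

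\appendix

\section{Proof of Theorem~\ref{thm:relax}}\label{app:lp}

Take an optimal policy and a vertex $v\in V$. Condition on the policy's internal randomness and on all outcomes outside $\partial(v)$. Let $\sigma_v\in\cC_v$ be the sequence of queries the policy would make at $v$ if all of them failed. The actual queries at $v$ follow $\sigma_v$ until the first success and then stop, and $\sigma_v$ is independent of the outcomes on $\partial(v)$. So, with $z_v(\sigma)=\Pr[\sigma_v=\sigma]$, each pair $(e,a)$ is queried with probability exactly $x_e(a)$.

Constraint~\eqref{eq:dist} holds by construction. The left sides of~\eqref{eq:match} and~\eqref{eq:pat} are the expected numbers of matches and of queries at $u$, so these hold as well. By~\eqref{eq:reward}, the objective equals $\OPT(G)$. \qed

\section{Proof of Lemma~\ref{lem:const}}\label{app:const}

The value of $\beta_1$ is immediate. For finite $\ell\ge2$, let $N\sim\Pois(\ell)$ and $\omega=1-1/\ell$. Since $\int_0^1\ee^{-\ell y}(\ell y)^k/k!\,dy=\Pr[N>k]/\ell$,
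\[
\beta_\ell=\frac1\ell\sum_{k<\ell}\omega^k\Pr[N>k]=1-\mathbb E\bigl[\omega^{\min\{N,\ell\}}\bigr]=1-\omega^\ell-\ee^{-\ell}\sum_{k<\ell}(\omega^k-\omega^\ell)\frac{\ell^k}{k!}.
\]
This gives $\beta_3=\frac1{27}(19-67/\ee^3)=0.58015\ldots$, and the following values to four decimal places.
\[
\begin{array}{c|ccccc}
\ell&2&4&5&6&7\\\hline
\beta_\ell&0.5808&0.5826&0.5853&0.5878&0.5899
\end{array}
\]
For $\ell\ge8$, we use $\mathbb E[\omega^N]=1/\ee$ and
\[
\omega^{\min\{N,\ell\}}-\omega^N=\omega^\ell\bigl(1-\omega^{(N-\ell)^+}\bigr)\le\frac{(N-\ell)^+}{\ee\,\ell}.
\]
By telescoping and Stirling's bound, $\mathbb E[(N-\ell)^+]/\ell=\Pr[N=\ell]\le1/\sqrt{2\pi\ell}$. Therefore
\[
\beta_\ell\ge1-\frac1\ee\Bigl(1+\frac1{\sqrt{16\pi}}\Bigr)>0.5802>\beta_3.\tag*{\qed}
\]

\section{Proof of Proposition~\ref{prop:ellipsoid}}\label{app:ellipsoid}

The dual of \ref{LP} has nonnegative variables $\alpha_u,\gamma_u,\lambda_v$, with $\gamma_u$ omitted when $\ell_u=\infty$. It minimizes $\sum_u(\alpha_u+\ell_u\gamma_u)+\sum_v\lambda_v$ subject to
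\[
\lambda_v\ge\val_w(\sigma)\quad(v\in V,\ \sigma\in\cC_v),\qquad\text{where }w_{u,v}(a)=q_{u,v}(a)\bigl(r_{u,v}(a)-\alpha_u\bigr)-\gamma_u.
\]
We use the ellipsoid method in the following form~\cite[Chapter 6]{GLS}. Suppose an oracle answers each query point with a violated linear inequality of polynomially bounded encoding length. Then, after polynomially many queries, the inequalities it has returned form an infeasible system.

For a target $T$, run the method on the dual constraints together with ``objective $\le T$''. At a query point, first check nonnegativity and the objective. Then run the star graph algorithm for each $v$, and return the constraint of any resulting plan whose value exceeds $\lambda_v$. If no violated constraint is found, abandon this target. In that case $(\alpha,\gamma,\lambda/(1-\eps))$ is dual feasible, so $\LP(G)\le T/(1-\eps)$.

Hence a target $T<(1-\eps)\LP(G)$ is never abandoned. Its run produces polynomially many plans whose constraints already force the dual objective above $T$. By duality, \ref{LP} restricted to these plans has value greater than $T$.

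We try every multiple $T$ of $\eps w_{\max}$ in $[0,|E|w_{\max}]$, and solve \ref{LP} restricted to all the plans produced. Since $w_{\max}\le\LP(G)\le|E|w_{\max}$, one of these targets lies in $[(1-2\eps)\LP(G),(1-\eps)\LP(G))$. \qed

\end{document}
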